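\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\yy}{\mathbf y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\lind}{ld}
\DeclareMathOperator{\glind}{gl\,ld}
\DeclareMathOperator{\flind}{fin\,ld}
\DeclareMathOperator{\linp}{lin}
\DeclareMathOperator{\projdim}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
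\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Convergence of the linearity defect]{Convergence of the linearity defect of powers over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be a proper ideal of a noetherian local ring $R$ and $M$ a finitely generated $R$-module. Nguyen and Vu showed that the linearity defects of $I^nM$, $I^nM/I^{n+1}M$ and $M/I^nM$ are constant for large $n$, provided that $R$ has finite global linearity defect. We prove that over every $R$, each of these sequences has a limit in $\N\cup\{\infty\}$. The proof rests on the existence of pure resolutions. Eventual constancy can fail, already over a complete intersection of dimension two and codimension two. We show that it holds over all Golod rings, and we characterize the complete intersections over which it holds.
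\end{abstract}

\maketitle

\section{Introduction}
\label{sect_intro}
Let $(R,\mm)$ be a commutative noetherian local ring with residue field $k$, let $I\subseteq\mm$ be an ideal and $M$ a finitely generated $R$-module. Many invariants of $I^nM$ and $M/I^nM$ settle down as $n$ grows. The model statement is Brodmann's theorem \cite{Br} that the depth of $M/I^nM$ is eventually constant, and it needs no assumption on $R$.

We are interested in the linearity defect $\lind_RM\in\N\cup\{\infty\}$ of Herzog and Iyengar \cite{HIy}, whose definition is recalled in Section \ref{sect_ld}. Let $\glind R$ be the supremum of $\lind_RM$ over all finitely generated $M$. Nguyen and Vu \cite[Theorem 1.1]{NV} proved that if $\glind R<\infty$, then $\lind_R(I^nM)$, $\lind_R(I^nM/I^{n+1}M)$ and $\lind_R(M/I^nM)$ are eventually constant. To our knowledge this has remained the most general result on the question. Its hypothesis is restrictive: it fails for $k[[x,z]]/(x^3)$ and for $k[[x,z]]/(x^2,z^2)$. Our main result holds without it.

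\begin{thm}
\label{thm_main}
Let $(R,\mm)$ be any noetherian local ring, $I\subseteq\mm$ an ideal and $M$ a finitely generated $R$-module. Then each of the sequences
\[
(\lind_R(I^nM))_n,\qquad (\lind_R(I^nM/I^{n+1}M))_n,\qquad (\lind_R(M/I^nM))_n
\]
has a limit in $\N\cup\{\infty\}$. In particular, if one of them has a bounded subsequence, then it is eventually constant.
\end{thm}

As in \cite{NV}, the third sequence is reduced to the first, and the first two are special cases of a statement about graded modules.

\begin{thm}
\label{thm_components}
Let $R$ be a noetherian local ring, $S$ a standard graded algebra over $R$ and $C$ a finitely generated graded $S$-module. Then $(\lind_RC_n)_n$ has a limit in $\N\cup\{\infty\}$.
\end{thm}

The argument of \cite{NV} treats one homological degree at a time, and the hypothesis ensures that only finitely many degrees matter. We treat all degrees at once. Suppose that $S$ has $r$ generators. We show in Theorem \ref{thm_propagation} that if the inequality $\lind_RC_n\le\ell$ holds for any $r$ values of $n$ beyond an explicit threshold, then it holds for all later $n$. For ideals of a polynomial ring, linearity of resolutions was propagated from a block of consecutive powers by Lavila-Vidal \cite[Proposition 6.3.10]{La}. Here the $r$ values need not be consecutive, which is essential. The tool that bridges the gaps between them is the existence of pure resolutions \cite{EFW}, \cite{ES}.

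One would like to conclude that the sequences are always eventually constant, allowing the value $\infty$. This is false. We show in Example \ref{ex_unbounded} that for
\[
R=k[[x,z,s,t]]/(x^2,z^2),\qquad I=(s^4,\ s^2t^2,\ t^4,\ xs^3t+zst^3),
\]
one has $\lind_RI^n=2n-1$ for all $n\ge2$. So we ask over which rings eventual constancy does hold. Define the \emph{finitistic linearity defect} $\flind R$ to be the supremum of the finite values of $\lind_RM$.

\begin{thm}
\label{thm_constant}
The three sequences of Theorem \ref{thm_main} are eventually constant in each of the following cases:
\begin{enumerate}[\quad\rm(i)]
\item $\flind R<\infty$;
\item $R$ is a Golod ring, e.g., a hypersurface;
\item the graded algebra $\gr_\mm R$ has no quadratic relations;
\item $\dim R\le1$.
\end{enumerate}
In the first three cases the sequence of Theorem \ref{thm_components} is eventually constant as well.
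\end{thm}

Thus the example above has the least possible dimension, and the least possible codimension for a complete intersection. For complete intersections the remaining cases are settled by the next result.

\begin{thm}
\label{thm_ci}
Let $R$ be a complete intersection with $\dim R\ge2$. The following statements are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item for all $I$ and $M$, the sequences of Theorem \ref{thm_main} are eventually constant;
\item for all $I$, the sequence $(\lind_RI^n)_n$ is eventually constant;
\item $\flind R<\infty$;
\item every finitely generated module of finite linearity defect has bounded Betti numbers.
\end{enumerate}
If $\gr_\mm R$ is also a complete intersection, they are equivalent to:
\begin{enumerate}[\quad\rm(i)]
\item[\rm(v)] at most one of the minimal defining equations of $\gr_\mm R$ is a quadric.
\end{enumerate}
When they fail, there is an ideal $I$ for which $\lind_RI^n$ is finite for all $n$ and grows at least linearly.
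\end{thm}

At the end of Section \ref{sect_constancy} we show that divergent sequences need not follow any simple pattern. The ratio $(\lind_RI^n)/n$ can have an irrational limit, and $\lind_RI^n$ can be alternately finite and infinite.

Modules over $R$ are assumed to be finitely generated. We use \cite{BH} for general commutative algebra and \cite{Avr2} for infinite free resolutions.

\section{Linearity defect}
\label{sect_ld}
Set $G=\gr_\mm R$, $e=\dim_kG_1$ and $T=\Sym_kG_1$. Let $M$ be an $R$-module or, as in \cite{IyR}, a complex with finitely generated total homology. Let $F$ be its minimal free resolution. The \emph{linear part} $\linp M=\linp F$ is the complex of graded free $G$-modules with
\[
(\linp M)_i=G(-i)\otimes_k\Tor_i^R(k,M),
\]
whose matrices are obtained from those of $F$ by taking the class of each entry in $\mm/\mm^2$. A morphism $f$ in the derived category induces the morphism $G\otimes_k\Tor^R(k,f)$ of linear parts. The \emph{linearity defect} is
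\[
\lind_RM=\sup\{i: H_i(\linp M)\ne0\},
\]
with $\lind_R0=0$. A module is \emph{Koszul} if its linearity defect is zero.

Write $\Omega^jM$ for the $j$-th syzygy of a module $M$ in $F$. The definition gives
\begin{equation}
\label{eq_syz}
\lind_R\Omega^jM=\max\{\lind_RM-j,\,0\}.
\end{equation}
The linearity defect of a direct sum is the maximum of those of the summands. It is unchanged by flat local extensions $R\to R'$ for which $\mm R'$ is the maximal ideal. If $R=A[[s_1,\ldots,s_r]]$ and $M$ is an $A$-module, viewed over $R$ with the $s_i$ acting as zero, then
\begin{equation}
\label{eq_variables}
\lind_RM=\lind_AM.
\end{equation}
Indeed, the linear part over $R$ is the tensor product over $k$ of the linear part over $A$ and the Koszul complex resolving $k$ over $k[s_1,\ldots,s_r]$.

For a graded $G$-module $X$, put $\reg_GX=\sup\{j-i:\Tor_i^G(k,X)_j\ne0\}$.

\begin{thm}[Herzog--Iyengar, {\cite[Proposition 1.5]{HIy}}]
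\label{thm_HI}
A module $M$ is Koszul if and only if $\gr_\mm M$ has a linear resolution over $G$, that is, $\reg_G\gr_\mm M\le0$. In that case $\linp M$ is this resolution.
\end{thm}

We record four elementary lemmas. They are not needed for Theorems \ref{thm_main} and \ref{thm_components}.

\begin{lem}
\label{lem_exact}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of modules.
\begin{enumerate}[\quad\rm(i)]
\item Suppose that $\Tor_i^R(k,M')\to\Tor_i^R(k,M)$ is injective for all $i\gg0$, or surjective for all $i\gg0$. If $M'$ and $M$ have finite linearity defect, then so does $M''$.
\item If $\projdim_RM<r$, then $\max\{\lind_RM',r\}=\max\{\lind_RM''-1,r\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In large homological degrees, the long exact sequence of $\Tor$ breaks up into a short exact sequence relating $\linp M'$, $\linp M$ and $\linp M''$, the last one being shifted in the surjective case.

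(ii) The connecting map $\Tor^R_{i+1}(k,M'')\to\Tor^R_i(k,M')$ is bijective for $i\ge r$. Hence $H_{i+1}(\linp M'')\cong H_i(\linp M')$ for $i>r$.
\end{proof}

The next lemma is of the same kind as the bounds in \cite{IyR}.

\begin{lem}
\label{lem_koszul}
If $K$ is the Koszul complex on $d$ elements of $\mm$, then
\[
\lind_RM\le\lind_R(K\otimes_RM)\le\lind_RM+d.
\]
\end{lem}
\begin{proof}
Allowing $M$ to be a complex, we may assume $d=1$. Then $\linp(K\otimes_RM)$ is the mapping cone of multiplication by an element $x\in G_1$ on $\linp M$. Its $i$-th homology is an extension of a submodule of $H_{i-1}(\linp M)$ by $H_i(\linp M)/xH_i(\linp M)$. Apply Nakayama's lemma.
\end{proof}

Let $\beta_i(M)$ be the Betti numbers and $P_M(t)=\sum_i\beta_i(M)t^i$. The degree of a rational function is that of its numerator minus that of its denominator.

\begin{lem}
\label{lem_degree}
There is a constant $c_R$ such that for every module $M$ of finite linearity defect, $P_M(t)$ is a rational function of degree at most $\lind_RM+c_R$.
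\end{lem}
\begin{proof}
Take $c_R=\reg_TG-\deg\Hilb_G$, which is non-negative. By \eqref{eq_syz} we may assume that $M$ is Koszul. Theorem \ref{thm_HI} then gives $P_M(t)=\Hilb_{\gr M}(-t)/\Hilb_G(-t)$. Since $\gr_\mm M$ has a linear resolution over $G$, the module $\Tor_i^T(k,\gr_\mm M)$ is built from subquotients of copies of $\Tor^T_{i-p}(k,G)(-p)$ with $p\ge0$. Hence $\deg\Hilb_{\gr M}\le\reg_T\gr_\mm M\le\reg_TG$.
\end{proof}

\begin{lem}
\label{lem_quadrics}
Let $q=\dim_k\Ker(T_2\to G_2)$ and let $M$ be a module of finite linearity defect. If $q=0$, then $\projdim_RM<\infty$. If $q=1$, then $M$ has bounded Betti numbers.
\end{lem}
\begin{proof}
We may assume that $M$ is Koszul. Write $M_i=\Tor^R_i(k,M)$ and $\rho=\Ker(G_1\otimes G_1\to G_2)$. For $i\ge1$ the differential $M_i\to G_1\otimes M_{i-1}$ of $\linp M$ is injective. Iterating it, and using that it squares to zero, we embed $M_i$ in
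\[
\Bigl(\bigcap_jG_1^{\otimes j}\otimes\rho\otimes G_1^{\otimes(i-j-2)}\Bigr)\otimes M_0 .
\]
Let $G'$ be the quotient of $T$ by the $q$ quadrics. For $q\le1$ it is a Koszul algebra, so the dimension of the intersection is the $i$-th Betti number of $k$ over $G'$. This is the coefficient of $t^i$ in $(1+t)^e/(1-t^2)^q$.
\end{proof}

\section{Asymptotic behavior of the linearity defect}
\label{sect_asymptotic}
The first part of Theorem \ref{thm_main} is the assertion about $I^nM$ and $I^nM/I^{n+1}M$. The second part is the assertion about $M/I^nM$.

\subsection{The first part of Theorem \ref{thm_main}}
\begin{proof}[Proof of the first part of Theorem \ref{thm_main}]
Apply Theorem \ref{thm_components} to the modules $\bigoplus_nI^nM$ and $\bigoplus_nI^nM/I^{n+1}M$ over the Rees algebra of $I$.
\end{proof}

For Theorem \ref{thm_components} we may assume that $S=R[\yy]=R[y_1,\ldots,y_r]$ is a polynomial ring with $r\ge1$. Fix a graded resolution $L$ of $C$ by free $S$-modules of finite rank.

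\begin{defn}
\label{defn_alpha}
For $\ell\ge0$, set $D=\Coker(L_{\ell+1}\to L_\ell)$ and
\[
N=\bigoplus_{j\ge0}\mm^jD/\mm^{j+1}D.
\]
This is a finitely generated bigraded $G[\yy]$-module. Its component of $\yy$-degree $n$ is the graded $G$-module $N_n=\gr_\mm D_n$. Define
\[
\alpha_\ell=\sup\{n: H^p_{(\yy)}(N)_n\ne0\text{ for some }p\}.
\]
\end{defn}

We have $\alpha_\ell<\infty$. More precisely, $N$ has a finite bigraded free resolution over the polynomial ring $T[\yy]$. If its basis elements have $\yy$-degree at most $w$, then $\alpha_\ell\le w-r$.

\begin{thm}
\label{thm_propagation}
Let $\alpha_\ell<n_1<\cdots<n_r$ be integers such that $\lind_RC_{n_j}\le\ell$ for all $j$. Then $\lind_RC_n\le\ell$ for every $n\ge n_r$.
\end{thm}

The proof uses the following theorem, which was first proved in characteristic zero by Eisenbud, Fl\o ystad and Weyman \cite{EFW}.

\begin{thm}[Eisenbud--Schreyer, {\cite[Theorem 0.1]{ES}}]
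\label{thm_ES}
Let $k$ be any field and $d_0<d_1<\cdots<d_r$ integers. There is a non-zero graded module of finite length over $k[y_1,\ldots,y_r]$ whose minimal free resolution $Y$ has $Y_j=k[\yy](-d_j)^{\oplus b_j}$, with $b_j>0$, for $0\le j\le r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_propagation}]
The degree $n$ part of $L$ is a free resolution of $C_n$ over $R$. So $D_n$ is the direct sum of $\Omega^\ell C_n$ and a free module. By \eqref{eq_syz} and Theorem \ref{thm_HI},
\begin{equation}
\label{eq_criterion}
\lind_RC_n\le\ell\iff\reg_GN_n\le0.
\end{equation}

Fix $n>n_r$. Apply Theorem \ref{thm_ES} with $d_0=0$ and $d_j=n-n_{r+1-j}$ for $1\le j\le r$. Put $Z=Y\otimes_{k[\yy]}N$. This is a complex of bigraded $G[\yy]$-modules, and its part of $\yy$-degree $n$ is a complex of graded $G$-modules
\begin{equation}
\label{eq_pure}
0\to N_{n_1}^{\oplus b_r}\to\cdots\to N_{n_r}^{\oplus b_1}\to N_n^{\oplus b_0}\to0
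\end{equation}
with maps of degree zero.

We claim that \eqref{eq_pure} is exact. Let $\check C$ be the \v Cech complex on $\yy$. The homology $H(Z)=\Tor^{k[\yy]}(H_0(Y),N)$ is killed by a power of $(\yy)$. So $\check C^p\otimes Z$ is exact for $p>0$, and the total complex of $\check C\otimes Z$ is quasi-isomorphic to $Z$. On the other hand, the cohomology of $\check C\otimes Z_j$ in degree $n$ is a sum of copies of the modules $H^p_{(\yy)}(N)_{n-d_j}$. These vanish because $n-d_j\ge n_1>\alpha_\ell$. The double complex is bounded, so its total complex is exact in degree $n$. The claim follows.

For an exact sequence $0\to X'\to X\to X''\to0$ of graded $G$-modules, we have $\reg_GX''\le\max\{\reg_GX,\reg_GX'-1\}$. By \eqref{eq_criterion}, $\reg_GN_{n_j}\le0$ for all $j$. Breaking \eqref{eq_pure} into short exact sequences, we get $\reg_G(N_n^{\oplus b_0})\le0$. As $b_0>0$, \eqref{eq_criterion} yields $\lind_RC_n\le\ell$.
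\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_components}]
Let $\ell=\liminf_n\lind_RC_n$. If $\ell=\infty$, we are done. Otherwise $\lind_RC_n\le\ell$ for infinitely many $n$, in particular for $r$ values larger than $\alpha_\ell$. Theorem \ref{thm_propagation} gives $\limsup_n\lind_RC_n\le\ell$.
\end{proof}

\subsection{The second part of Theorem \ref{thm_main}}
The reduction to the first part is that of Nguyen and Vu \cite[Section 3.2]{NV}. We include it to make clear that it uses nothing about $R$. It relies on a result of Avramov \cite[Corollary A.4]{Avr1}: for every module $M$ there is a $d$ such that $\Tor^R(k,\mm^dM)\to\Tor^R(k,M)$ is zero.

\begin{proof}[Proof of the second part of Theorem \ref{thm_main}]
We may assume that $I^nM\ne0$ for all $n$. Choose $d$ as above for $M$, and $d'$ for $\mm^dM$. For $n\ge d+d'$, both inclusions $I^nM\subseteq\mm^dM\subseteq M$ induce zero on $\Tor^R(k,-)$. So their composite lifts to a map of minimal resolutions with entries in $\mm^2$. The cone of this map is the minimal resolution of $M/I^nM$. Its linear part is the direct sum of $\linp M$ and a shift of $\linp(I^nM)$. Therefore
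\begin{equation}
\label{eq_quotient}
\lind_R(M/I^nM)=\max\{\lind_RM,\ \lind_R(I^nM)+1\}\qquad\text{for }n\gg0,
\end{equation}
and the right-hand side converges by the first part.
\end{proof}

\subsection{Failure of eventual constancy}
It is known that cosyzygies produce modules of arbitrarily large finite linearity defect; see \cite[Section 6]{HIy} and \cite[Section 4]{Y}. We realize such modules by the powers of a single ideal.

\begin{ex}
\label{ex_unbounded}
Let $k$ be any field, $A=k[x,z]/(x^2,z^2)$ and $R=A[[s,t]]$. Put $\fa=(s^2,t^2)$, $g=st(xs^2+zt^2)$ and $I=\fa^2+(g)$. We show that for all $n\ge2$,
\[
\lind_RI^n=2n-1,\qquad\lind_R(R/I^n)=2n,\qquad\lind_R(I^n/I^{n+1})=2n+2.
\]

Let $C=A[y_1,y_2]/(xy_1+zy_2)$. The ring $A$ is self-injective with socle $(xz)$. Splicing the minimal resolution of $k$, which is linear, with its dual gives an exact complex
\[
\cdots\to A^2\xrightarrow{(x\ z)}A\xrightarrow{xz}A[\yy]_0\xrightarrow{xy_1+zy_2}A[\yy]_1\xrightarrow{xy_1-zy_2}A[\yy]_2\to\cdots.
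\]
For $m\ge1$, its truncation at $A[\yy]_m$ is a minimal resolution of $C_m$, up to the substitution $y_2\mapsto-y_2$. The only non-linear map is $xz$, and it starts in homological degree $m+1$. So the linear part has homology $k$ in degree $m+1$ and none above. With \eqref{eq_variables},
\begin{equation}
\label{eq_Cm}
\lind_RC_m=\lind_AC_m=m+1\qquad\text{for }m\ge1.
\end{equation}

Since $g^2=2xzs^4t^4\in\fa^4$, we have $I^n=\fa^{2n}+g\fa^{2n-2}$. The module $(s,t)^{4n}/\fa^{2n}$ is killed by $(s,t)$. It is free over $A$ on the monomials $st\,(s^2)^i(t^2)^j$ with $i+j=2n-1$. Matching $s^2,t^2$ with $y_1,y_2$, we obtain an exact sequence
\[
0\to I^n\to(s,t)^{4n}\to C_{2n-1}\to0.
\]
The middle term has projective dimension one. Lemma \ref{lem_exact}(ii) and \eqref{eq_Cm} give $\lind_RI^n=2n-1$, and then \eqref{eq_syz} gives $\lind_R(R/I^n)=2n$.

Finally, the inclusion $I^{n+1}\subseteq I^n$ factors through $\fa^{2n}$, which has projective dimension one. So it lifts to a map of minimal resolutions that vanishes in degrees at least two. The mapping cone shows that $\Omega^2(I^n/I^{n+1})$ agrees with $\Omega^2I^n\oplus\Omega^1I^{n+1}$ up to free summands. Now \eqref{eq_syz} gives the last formula.
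\end{ex}

\section{Eventual constancy}
\label{sect_constancy}
\subsection{Proof of Theorem \ref{thm_constant}}
Let $K$ be the Koszul complex on a minimal generating set of $\mm$, and put $\kappa(t)=\sum_{j\ge1}\dim_kH_j(K)\,t^j$. The ring $R$ is Golod if $P_k(t)=(1+t)^e/(1-t\kappa(t))$. The following lemma is known: it combines Lescot's theorem on high syzygies \cite{Le} with a formality result of Kobayashi and Mifune \cite[Corollary 2.3]{KM}. We give a direct proof.

\begin{lem}
\label{lem_golod}
Let $R$ be Golod, $M$ a module and $N=\Omega^eM$. In the derived category, $K\otimes_RN$ is isomorphic to a finite direct sum of complexes $k[i]$ with $0\le i\le e$.
\end{lem}
\begin{proof}
Consider the triangle $X\to K\to k\to X[1]$. It gives the coefficientwise inequality $P_k\le(1+t)^e+tP_X$. By the Golod condition this says $P_X\ge\kappa P_k$. The spectral sequence
\[
\Ext^p_R(H_q(X),k)\Longrightarrow\Ext_R^{p+q}(X,k)
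\]
has a second page with generating series $\kappa P_k$, so it degenerates. Hence the edge maps $\Ext^q_R(X,k)\to\Hom_R(H_q(X),k)$ are surjective. As $\mm H(X)=0$, it follows that $X\simeq H(X)$. We obtain a triangle
\[
K\to k\xrightarrow{\ \theta\ }V\to K[1],
\]
where $V$ is a graded $k$-vector space concentrated in degrees at least two.

Let $F$ be the minimal resolution of $M$. Since $H_i(K\otimes_RF)=0$ for $i>e$, the map $H_j(\theta\otimes F)$ is surjective for $j\ge e+2$. The quotient complex $F_{\ge e}$ resolves $N[e]$. The map $V\otimes_RF\to V\otimes_RF_{\ge e}$ is a surjection of complexes with zero differential, and its target lives in degrees at least $e+2$. By naturality, $H(\theta\otimes F_{\ge e})$ is surjective in all degrees.

Consequently $K\otimes_RN\to k\Lotimes_RN$ is injective in homology. Its target is a graded vector space with zero differential. Composing with a projection onto the image of $H(K\otimes_RN)$, we get an isomorphism $K\otimes_RN\simeq H(K\otimes_RN)$.
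\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_constant}]
(i) A convergent sequence with values in the finite set $\{0,\ldots,\flind R\}\cup\{\infty\}$ is eventually constant. So Theorems \ref{thm_main} and \ref{thm_components} apply. We reduce the next two cases to this one.

(ii) Let $M$ be a module such that $N=\Omega^eM$ is non-zero. Lemma \ref{lem_golod} gives $\lind_Rk\le\lind_R(K\otimes_RN)\le\lind_Rk+e$. By Lemma \ref{lem_koszul},
\[
\lind_RN\le\lind_Rk+e\qquad\text{and}\qquad\lind_Rk\le\lind_RN+e.
\]
If $\lind_Rk<\infty$, the first inequality shows that $\glind R\le\lind_Rk+2e$. If $\lind_Rk=\infty$, the second shows that every module $M$ of finite linearity defect has $\Omega^eM=0$, so that $\flind R\le e$.

(iii) By Lemma \ref{lem_quadrics}, if $\lind_RM<\infty$ then $\lind_RM\le\projdim_RM\le\depth R$.

(iv) We may assume that $k$ is infinite. Then $I$ has a principal reduction. So $\bigoplus_nI^nM$ and $\bigoplus_nI^nM/I^{n+1}M$ are finitely generated over a polynomial ring $R[y]$ in one variable. On such a module, multiplication by $y$ is bijective in large degrees. This handles the first two sequences, and \eqref{eq_quotient} handles the third.
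\end{proof}

\subsection{From graded modules to powers of ideals}
The construction of Example \ref{ex_unbounded} works in general.

\begin{lem}
\label{lem_transfer}
Let $J$ be generated by a regular sequence $s_1,\ldots,s_r\in\mm$ with $r\ge2$. Let $C$ be a finitely generated graded module over $\overline S=(R/J)[y_1,\ldots,y_r]$. There is an integer $m$ with the following property. For every sufficiently large $b$, there is an ideal $I$ with the same radical as $J$ such that
\[
\max\{\lind_RI^n,\,r\}=\max\{\lind_RC_{bn+m}-1,\,r\}\qquad\text{for all }n\ge1.
\]
\end{lem}
\begin{proof}
We first recall a fact about monomials in $s_1,\ldots,s_r$. Make $R$ an algebra over $\Z[X]=\Z[X_1,\ldots,X_r]$ by $X_i\mapsto s_i$. Then $\Tor_{>0}^{\Z[X]}(\Z,R)=0$, so tensoring with $R$ is exact on modules having a finite filtration with factors $\Z$. Hence, if $\mathfrak b\subseteq\mathfrak b'$ are monomial ideals containing a power of $(X)$, then $\mathfrak b'R/\mathfrak bR\cong(\mathfrak b'/\mathfrak b)\otimes_{\Z[X]}R$. Moreover $R/\mathfrak bR$ has a finite filtration with factors $R/J$.

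After truncating and shifting $C$, we may assume that $C=\overline S^{\,p}/D$ with $p\ge1$, the free module being generated in degree zero. We then take $m=-1$. Let $b\ge r$ be such that $D$ is generated in degrees at most $b-1$. Set
\[
a=p+2,\qquad\fa=(s_1^a,\ldots,s_r^a),\qquad u_j=s_1^{j+1}s_2^{a-j}\quad(1\le j\le p),
\]
and for $n\ge1$ define
\[
L_n=\fa^{bn}+J^{abn+2},\qquad B_n=L_n+(u_1,\ldots,u_p)\,\fa^{bn-1}.
\]
A monomial of degree at least $2ab$ is divisible by a product of $b$ generators of $\fa$, because $2b-r\ge b$. It follows that $L_{n+1}=L_1L_n$.

The monomials of $B_n$ outside $L_n$ are the products $u_j\mu$, where $\mu$ is a monomial of degree $bn-1$ in $s_1^a,\ldots,s_r^a$. They are distinct and have degree $abn+1$. So $JB_n\subseteq L_n$, and the fact above gives an isomorphism
\[
B_n/L_n\cong(\overline S^{\,p})_{bn-1}
\]
under which $s_i^a$ corresponds to $y_i$ and the $u_j$ to the basis vectors.

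Let $I\subseteq B_1$ be the preimage of $D_{b-1}$. Write $I=L_1+I'$ with $I'\subseteq(u_1,\ldots,u_p)\fa^{b-1}\subseteq J^{ab+1}$. Then $(I')^2\subseteq L_2$, whence $I^2=L_1I$ and
\[
I^n=L_1^{n-1}I=L_n+\fa^{b(n-1)}I'.
\]
Thus $I^n/L_n$ corresponds to $\overline S_{b(n-1)}D_{b-1}=D_{bn-1}$, and there is an exact sequence
\[
0\to I^n\to B_n\to C_{bn-1}\to0.
\]
Since $R/B_n$ is filtered by copies of $R/J$, we have $\projdim_RB_n<r$. Apply Lemma \ref{lem_exact}(ii).
\end{proof}

\subsection{Complete intersections}
We need the cohomology operators of Gulliksen and Eisenbud; see \cite{Eis} and \cite[Section 9]{Avr2}. Let $R$ be a complete local ring that is a complete intersection of codimension $c$, and let $N$ be an $R$-module. Then $E=\Ext_R(N,k)$ is a finitely generated graded module over $k[\chi_1,\ldots,\chi_c]$, where $\deg\chi_i=2$. Its Krull dimension is the complexity $\cx N$. So for large $i$, the number $\beta_i(N)$ is given by a quasi-polynomial of degree $\cx N-1$.

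The operators come from chain maps of the minimal resolution. Hence for every homogeneous $\zeta\in k[\chi]$ of degree $h>0$, there is a homomorphism $\widetilde\zeta\colon\Omega^hN\to N$ that induces multiplication by $\zeta$:
\[
E^i=\Ext^i_R(N,k)\longrightarrow\Ext_R^i(\Omega^hN,k)=E^{i+h}.
\]

\begin{prop}
\label{prop_ci}
Let $R$ be a complete intersection. Suppose that some $\widehat R$-module has finite linearity defect and unbounded Betti numbers. Then there is a finitely generated graded $R[y_1,y_2]$-module $\overline C$, killed by a power of $\mm$, such that $\lind_R\overline C_n$ is finite for all $n$ and grows at least linearly in $n$.
\end{prop}
\begin{proof}
A module killed by a power of $\mm$ may be regarded over $R$ or over $\widehat R$, so we assume that $R$ is complete. Let $N$ have finite linearity defect and $\cx N\ge2$. Write $F$ for its minimal resolution, $\iota\colon\Omega^hN\to F_{h-1}$ for the inclusion, and $E=\Ext_R(N,k)$.

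\emph{Step 1: reduction to complexity two.} Suppose that $\cx N>2$. Choose a homogeneous $\zeta$ of degree $h>0$ outside every associated prime of $E$ other than $(\chi)$. Define $N'$ by the exact sequence
\[
0\to\Omega^hN\xrightarrow{(\widetilde\zeta,\,\iota)}N\oplus F_{h-1}\to N'\to0.
\]
Multiplication by $\zeta$ is injective on $E^i$ for $i\gg0$. So $\Ext_R^{i+1}(N',k)\cong(E/\zeta E)^{i+h}$ for $i\gg0$, and $\cx N'=\cx N-1$. By Lemma \ref{lem_exact}(i), $\lind_RN'<\infty$. Repeating this and passing to a syzygy, we may assume that $\cx N=2$ and that $N$ is maximal Cohen--Macaulay.

\emph{Step 2: construction.} Choose a homogeneous system of parameters $\zeta_1,\zeta_2$ for $E$, both of the same degree $h$. Set $N_0=\Omega^hN$ and $N_1=N\oplus F_{h-1}$. Define maps $g_1=(\widetilde\zeta_1,\iota)$ and $g_2=(\widetilde\zeta_2,0)$ from $N_0$ to $N_1$, and let
\[
C=\Coker\bigl(N_0[y_1,y_2](-1)\xrightarrow{y_1g_1+y_2g_2}N_1[y_1,y_2]\bigr).
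\]
The map $g_1$ is injective. Its cokernel is an extension of $\Omega^{h-1}N$ by $N$, hence maximal Cohen--Macaulay. Filtering by the degree in $y_1$, we see that the sequence
\[
0\to N_0^{\oplus n}\to N_1^{\oplus(n+1)}\to C_n\to0
\]
is exact, and that $C_n$ is filtered by $N_1$ and $n$ copies of $\Coker g_1$. Thus $C_n$ is maximal Cohen--Macaulay.

On $\Ext^i_R(-,k)$ with $i\ge1$, the first map of this sequence induces the map $\psi$ in the complex
\[
0\to E^{i-nh}\xrightarrow{\ \varphi\ }(E^i)^{\oplus(n+1)}\xrightarrow{\ \psi\ }(E^{i+h})^{\oplus n}\to0,
\]
where
\[
\varphi(w)=\bigl((-1)^j\zeta_1^{n-j}\zeta_2^jw\bigr)_{j=0}^n,\qquad\psi(w_0,\ldots,w_n)=(\zeta_1w_{j+1}+\zeta_2w_j)_{j=0}^{n-1}.
\]
The direct sum of these complexes over $i$ becomes exact on inverting either $\zeta_1$ or $\zeta_2$. So its homology has finite length, and the complex is exact for $i\gg0$. Lemma \ref{lem_exact}(i) shows that $\lind_RC_n<\infty$. Moreover, for each $n$,
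\[
\beta_i(C_n)=\beta_{i-nh}(N)\qquad\text{for }i\gg0.
\]

\emph{Step 3: the lower bound.} Let $p$ be the quasi-polynomial with $p(i)=\beta_i(N)$ for $i\gg0$. It has degree one and is non-negative for large $i$, so $p(j)<0$ for some integer $j$. By Step 2,
\[
P_{C_n}(t)-\sum_{i\ge0}p(i-nh)t^i
\]
is a polynomial. The sum is a rational function of negative degree. So by Lemma \ref{lem_degree}, this polynomial has degree at most $\lind_RC_n+c_R$. If $nh+j\ge0$, its coefficient of $t^{nh+j}$ is $\beta_{nh+j}(C_n)-p(j)$, which is positive. Hence
\[
\lind_RC_n\ge nh+j-c_R\qquad\text{for }n\gg0.
\]

Finally, let $\mathbf x$ be a system of parameters of $R$ and put $\overline C=C/\mathbf xC$. As $C_n$ is maximal Cohen--Macaulay, $\overline C_n$ is quasi-isomorphic to the Koszul complex of $\mathbf x$ on $C_n$. Lemma \ref{lem_koszul} gives $\lind_RC_n\le\lind_R\overline C_n\le\lind_RC_n+\dim R$.
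\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ci}]
Theorem \ref{thm_constant} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial.

Suppose that the hypothesis of Proposition \ref{prop_ci} holds, as it does when (iv) fails. Since $\depth R\ge2$, the module $\overline C$ is killed by a regular sequence of length two. Lemma \ref{lem_transfer} produces an ideal $I$ for which $\lind_RI^n$ is finite and grows at least linearly. This proves (ii)$\Rightarrow$(iv) and the last assertion of the theorem.

For (iv)$\Rightarrow$(iii), let $\lind_RM<\infty$ and $d=\dim R$. The Betti numbers of $M$ are bounded. Pass to a flat extension that is complete with infinite residue field. By Eisenbud's theorem \cite[Theorem 4.1]{Eis}, a minimal resolution with bounded ranks is periodic of period two after $d+1$ steps. So $\Omega^{d+1}M\cong\Omega^{d+3}M$. By \eqref{eq_syz}, the finite number $\lind_R\Omega^{d+1}M$ must be zero. Thus $\flind R\le d+1$.

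Now assume that $G=T/(g_1,\ldots,g_c)$ for a regular sequence of forms of degree at least two. Lemma \ref{lem_quadrics} gives (v)$\Rightarrow$(iv). Conversely, suppose that $g_1$ and $g_2$ are quadrics. Write $\widehat R$ as a quotient of a regular local ring $Q$ with associated graded ring $T$, and choose $f_j$ in the kernel with initial form $g_j$. Since the $g_j$ form a regular sequence, so do the $f_j$, and $Q/(f_1,\ldots,f_j)$ has associated graded ring $T/(g_1,\ldots,g_j)$ for each $j$; see \cite{VV}. In particular, $\widehat R=Q/(f_1,\ldots,f_c)$.

Put $R'=Q/(f_1,f_2)$ and $G'=T/(g_1,g_2)$, and let $F$ be the minimal resolution of $k$ over $R'$. Its ranks are unbounded. As $G'$ is a Koszul algebra, $\linp F$ resolves $k$ over $G'$. Both $\projdim_{R'}\widehat R$ and $\projdim_{G'}G$ equal $c-2$. Therefore $F\otimes_{R'}\widehat R$ and its linear part $(\linp F)\otimes_{G'}G$ are exact in degrees above $c-2$. So $\Coker(F_{c-1}\to F_{c-2})\otimes_{R'}\widehat R$ is a Koszul $\widehat R$-module with unbounded Betti numbers. By the second paragraph of the proof, (ii) fails.
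\end{proof}

\subsection{Final remarks}
We close with two examples in which the limit in Theorem \ref{thm_main} is infinite. The first shows that the growth need not be linear or quasi-linear. Its source of irrationality is borrowed from Cutkosky's work on regularity \cite{Cu}.

\begin{ex}
\label{ex_irrational}
Let $A=\CC[x,z]/(x^2,z^2)$. For $a\ge0$, let $\Pi_a$ be the $A$-module $\CC[x,z]_{a-1}\oplus\CC[x,z]_a$, where $x$ and $z$ map the first summand to the second by multiplication and kill the second. Then $\Pi_0=\CC$ and $\Pi_1=A/(xz)$. For $a\ge2$, $\Pi_a$ is isomorphic to the module $C_{a-1}$ of Example \ref{ex_unbounded}. Hence $\lind_A\Pi_a=a$ for all $a$.

Let $Y$ be the product of a complex elliptic curve with itself, with fibers $f_1,f_2$ and diagonal $\delta$. The divisors $F=3(f_1+f_2)$ and $H=3(f_1+2f_2+\delta)$ are very ample, and
\[
(H-\lambda F)^2=18(\lambda^2-5\lambda+5),\qquad(H-\lambda F)\cdot F=9(5-2\lambda).
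\]
Put $\theta=(5-\sqrt5)/2$. On an abelian surface, ample divisors have sections and effective divisors are nef. So for $n\ge1$ and $a\ge0$, we have $H^0(Y,nH-aF)\ne0$ if and only if $a<\theta n$.

Choose sections $\sigma,\tau$ of $F$ whose zero loci have no common component. Set
\[
C_n=V_n\oplus W_n=H^0(Y,nH-F)\oplus H^0(Y,nH),
\]
with $x,z$ acting from $V_n$ to $W_n$ as $\sigma,\tau$, and killing $W_n$. Three sections of $H$ without a common zero make $\bigoplus_{n\ge0}C_n$ a finitely generated graded $A[y_1,y_2,y_3]$-module.

Every non-zero linear combination of $x$ and $z$ is injective on $V_n$. By Kronecker's classification of pencils, $C_n$ is a direct sum of modules $\Pi_a$. For $a\ge1$, a summand of index at least $a$ occurs exactly when there are non-zero $v_0,\ldots,v_{a-1}\in V_n$ with $\sigma v_{j+1}=\tau v_j$ for all $j$. This happens exactly when some non-zero $v_0$ is divisible by $\sigma^{a-1}$, that is, when $H^0(Y,nH-aF)\ne0$. Therefore $\lind_AC_n=\lfloor\theta n\rfloor$.

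By \eqref{eq_variables} and Lemma \ref{lem_transfer}, the complete intersection $R=A[[s_1,s_2,s_3]]$ has an $\mm$-primary ideal $I$ for which $(\lind_RI^n)/n$ converges to an irrational number.
\end{ex}

The second example shows that even the finiteness of $\lind_RI^n$ need not stabilize. The underlying algebra was studied by Roos \cite{Ro}.

\begin{ex}
\label{ex_oscillation}
Let $A=k[x_1,x_2,z_1,z_2]/\bigl((x_1,x_2)^2+(z_1,z_2)^2\bigr)$. This is a Koszul algebra, with Koszul dual
\[
U=k\langle\xi_1,\xi_2,\eta_1,\eta_2\rangle/(\xi_a\eta_b+\eta_b\xi_a: a,b=1,2).
\]
The products of a word in the $\xi_a$ with a word in the $\eta_b$ form a basis of $U$. We call them monomials.

Over $k[\yy]=k[y_1,y_2]$, let $V$ be free on elements $v_i,v_i'$ of degree zero, where $i\in\Z/2$. Let
\[
W=k[\yy](1)^{\oplus4}\oplus k[\yy]/(y_2)\oplus k[\yy]/(y_1),
\]
with generators $w_i,w_i'$, $g$ and $g'$, respectively. Make $C=V\oplus W$ a graded $A[\yy]$-module by setting
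\begin{gather*}
x_1v_i=y_1w_i,\quad z_1v_i=y_2w_{i+1},\quad x_1v_i'=y_2w_i',\quad z_1v_i'=y_1w'_{i+1},\\
x_2v_0=z_2v_0'=g,\qquad x_2v_0'=z_2v_0=g'.
\end{gather*}
All other products of a variable of $A$ with a generator are zero. We claim that for $n\ge1$,
\begin{equation}
\label{eq_parity}
\lind_AC_n=\begin{cases}2n+2&\text{if $n$ is odd},\\ \infty&\text{if $n$ is even}.\end{cases}
\end{equation}

Let $\varphi\colon U\otimes W_n^*\to U\otimes V_n^*$ be the map given by the transposes of the actions:
\[
\varphi(u\otimes\omega)=\sum_a\bigl(u\xi_a\otimes\omega x_a+u\eta_a\otimes\omega z_a\bigr).
\]
By Koszul duality \cite[Theorem 3.9]{Y}, $\lind_AC_n$ is the larger of $\reg_U\Ker\varphi$ and $\reg_U\Coker\varphi$. Here $W_n^*$ is placed in degree zero for the kernel, and $V_n^*$ for the cokernel.

Form a directed graph $\Gamma$ whose vertices and edges are the monomial bases of $V_n$ and $W_n$. An edge $\epsilon$ leaves $v$ if $x_av=\epsilon$, and enters $v$ if $z_av=\epsilon$; we call $a$ its label. Some edges lack a tail or a head. Say that $y_1^jy_2^{n-j}v_i$ and $y_1^jy_2^{n-j}v_i'$ have level $j$. Edges of label $1$ switch the index $i$. They raise the level of unprimed vertices by one and lower that of primed vertices by one, and they lack an end when the level would leave the range $[0,n]$. There are two edges of label $2$. One goes from $v_0$ to $v_0'$ at level $n$, and the other from $v_0'$ to $v_0$ at level $0$.

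Call a directed walk $\epsilon_0,\ldots,\epsilon_m$ \emph{complete} if $\epsilon_0$ has no tail and $\epsilon_m$ has no head. If $n$ is odd, a complete walk contains at most one edge of label $2$, and the largest value of $m$ is $2n+2$. If $n$ is even, the two edges of label $2$ lie on a cycle, and $m$ is unbounded.

Up to signs, $\varphi$ is the incidence matrix of the following graph $\widetilde\Gamma$. Its vertices and edges are the pairs $(u,v)$ and $(u,\epsilon)$, where $u$ is a monomial taken up to sign. If $\epsilon$ has label $a$ and goes from $v$ to $v'$, then $(u,\epsilon)$ goes from $(u\xi_a,v)$ to $(u\eta_a,v')$. A vertex $(u,v)$ has at most one outgoing edge, determined by the last $\xi$ in $u$. It has at most one incoming edge, determined by the last $\eta$. Each edge trades a $\xi$ for an $\eta$, so $\widetilde\Gamma$ is a disjoint union of finite directed paths.

Thus $\Ker\varphi$ has a $k$-basis indexed by those paths that begin and end with an incomplete edge. These are the lifts of complete walks. A complete walk with labels $a_0,\ldots,a_m$ has one lift for each monomial $u$, with edges
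\[
(u\,\xi_{a_m}\cdots\xi_{a_{j+1}}\,\eta_{a_0}\cdots\eta_{a_{j-1}},\ \epsilon_j),\qquad0\le j\le m.
\]
So $\Ker\varphi$ is a free $U$-module, with one generator of degree $m$ for each complete walk. Its regularity is the supremum of these $m$, and the regularity of $\Coker\varphi$ is no larger. This proves \eqref{eq_parity}.

Now apply \eqref{eq_variables} and Lemma \ref{lem_transfer}, with $b$ odd, to $R=A[[s_1,s_2]]$. We obtain an $\mm$-primary ideal $I$ in a two-dimensional Cohen--Macaulay ring such that $\lind_RI^n$ is infinite for all $n\ge1$ of one parity and finite for all $n$ of the other.
\end{ex}

Theorem \ref{thm_ci} is confined to complete intersections. We do not have a description of all local rings over which the sequences of Theorem \ref{thm_main} are eventually constant.

\end{document}
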